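\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sat}{\operatorname{sat}}

\begin{document}

\begin{center}
\Large \textbf{A Spectral Criterion for Unpredictable Solutions and Chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
In paper \cite{AF17}, a quasi-linear system with a stable linear part and a small non-linearity was shown to have a unique unpredictable solution whenever its forcing is unpredictable. Here the smallness condition is replaced by one that is both sufficient and, apart from boundary cases, necessary. With every Lipschitz vector field $F$ on $\R^m$ we associate a union $\Sigma(F)$ of $m$ intervals, formed by the growth rates of products of exponentials of its Jacobian matrices. If $0\notin\Sigma(F),$ then $x'=F(x)+g(t)$ has a unique bounded solution, and this solution is unpredictable exactly when $g$ is. If $0\in\Sigma(F)$ and $0$ is not an endpoint of any of the intervals, then uniqueness fails for some unpredictable $g.$ For all but countably many $\lambda\in\Sigma(F),$ a suitable forcing of $F(x)-\lambda x$ even produces two unpredictable solutions. Saddles of every index are included. The exact threshold is found for a piecewise linear oscillator.

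\vspace{0.2cm}

\noindent \textbf{Keywords:} Unpredictable solution; Poincar\'e chaos; Bebutov dynamical system; Floquet spectrum; Dominated splitting; Conley index

\section{Introduction}

Unpredictable motions extend the line of periodic, almost periodic and Poisson stable motions so that a single trajectory determines chaos \cite{AF16}. Akhmet and Fen \cite{AF17} brought them into differential equations through the system
\begin{equation}\label{quasi}
x'=Ax+f(x)+g(t).
\end{equation}
They assumed that $\|e^{At}\|\le Ke^{-\omega t}$ for $t\ge0,$ that $f$ is bounded with Lipschitz constant $L_f,$ and that $KL_f<\omega.$ They proved that an unpredictable $g$ then produces a unique unpredictable solution, which is uniformly exponentially stable. The result was later carried over to delay equations \cite{AF18}, to hyperbolic linear parts \cite{AFTZ19} and to relay perturbations \cite{FF22}. Each of these papers requires a small Lipschitz constant and gives a sufficient condition only.

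More is known about bounded solutions. Demidovich's criterion replaces smallness by a common quadratic Lyapunov function of the Jacobian matrices \cite{Pavlov04}. Necessary and sufficient conditions are available for scalar equations \cite{Sly17}, and a sharp condition for a forced oscillator is given in \cite{AO95}. The idea that a free input tests the Jacobian matrices at all points of the space appears in control theory \cite{FS04,DS23}.

The present paper determines which vector fields, in any dimension and of any saddle type, answer every unpredictable forcing with exactly one bounded solution. The answer is given by $2m$ numbers attached to the field, and it is complete whenever none of them is zero. An example shows that they cannot decide the remaining case. The principal novelty is the converse: when the condition fails, we construct an unpredictable forcing with two solutions. Without any exception, the condition characterizes the fields for which uniqueness of the unpredictable solution survives small Lipschitz perturbations.

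Section \ref{sec2} collects definitions and quoted results, and Section \ref{sec3} introduces the spectrum of a vector field. Sufficiency of the spectral condition is proved in Section \ref{sec4} and necessity in Section \ref{sec5}. An oscillator is treated in Section \ref{sec6}, and Section \ref{sec7} closes the paper.

\section{Preliminaries}\label{sec2}

We use the Euclidean norm for vectors and the induced norm for matrices. The eigenvalues of a matrix $M$ are ordered so that $|\mu_1(M)|\ge\dots\ge|\mu_m(M)|.$ Its singular values are $\sigma_1(M)\ge\dots\ge\sigma_m(M),$ and its spectral radius is $\varrho(M).$ We call $M$ hyperbolic of index $k$ if it has no eigenvalue on the unit circle and $k$ eigenvalues outside it.

Let $\mathcal B$ be the set of bounded uniformly continuous functions $h:\R\to\R^m,$ with the Bebutov metric
$$
d(h,\tilde h)=\sum_{k=1}^\infty2^{-k}\min\Big\{1,\sup_{|s|\le k}\|h(s)-\tilde h(s)\|\Big\}.
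$$
Put $h_t(s)=h(t+s).$ For $h\in\mathcal B,$ the closure $H(h)$ of $\{h_t:t\in\R\}$ is compact \cite{Sell71}. A bounded solution always means a solution defined and bounded on all of $\R.$

\begin{definition}[\cite{AF17}]\label{unp}
A function $h\in\mathcal B$ is unpredictable if there are $\epsilon_0>0$ and sequences $t_n\to\infty,$ $\tau_n\to\infty$ such that $d(h_{t_n},h)\to0$ and $d(h_{t_n+\tau_n},h_{\tau_n})\ge\epsilon_0$ for all $n.$
\end{definition}

In this case $H(h)$ is the quasi-minimal set of $h,$ and the shift dynamics on it is chaotic in the sense of \cite{AF16,AF17}.

A two-sided sequence in a compact metric space is called recurrent if its shifts by some integers $N_l\to+\infty$ converge to it coordinatewise. Every element of a compact minimal set of the shift is recurrent. We fix an infinite minimal subshift $\Omega\subset\{0,1\}^{\Z},$ for instance a Sturmian one, and denote its shift by $\vartheta.$ No element of $\Omega$ is eventually periodic.

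Three known theorems will be needed.

\begin{theorem}[\cite{BG09}]\label{BG}
Let $\Phi^n(\xi)$ be the iterates of a continuous $GL(m,\R)$-valued cocycle over a homeomorphism of a compact metric space, and let $1\le k<m.$ Suppose that $\sigma_{k+1}(\Phi^n(\xi))/\sigma_k(\Phi^n(\xi))$ tends to zero exponentially, uniformly in $\xi.$ Then there is a continuous invariant splitting $\R^m=E^+_\xi\oplus E^-_\xi$ with $\dim E^+_\xi=k$ such that $\|\Phi^n(\xi)v^-\|/\|\Phi^n(\xi)v^+\|$ tends to zero exponentially, uniformly in $\xi$ and in the unit vectors $v^\pm\in E^\pm_\xi.$
\end{theorem}

\begin{theorem}[\cite{Chev55}]\label{Chev}
In characteristic zero, a tensor product of finite-dimensional completely reducible representations of a group is completely reducible.
\end{theorem}

A compact set is an isolating neighborhood of a homeomorphism if its largest invariant subset lies in its interior. The cohomological Conley index of that subset is the Leray reduction of the index map on the Alexander--Spanier cohomology of an index pair. If the index map is an isomorphism, the reduction leaves this cohomology unchanged.

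\begin{theorem}[\cite{Mro90}]\label{Mro}
If a compact set is an isolating neighborhood for every member of a continuous path of homeomorphisms of a locally compact metric space, then the cohomological Conley index is constant along the path.
\end{theorem}

\section{The Spectrum of a Vector Field}\label{sec3}

Let $F:\R^m\to\R^m$ be Lipschitz with constant $L.$ By Rademacher's theorem, the set $\mathcal D$ of its points of differentiability has full measure. An \emph{itinerary} $w$ consists of points $p_1,\dots,p_n\in\mathcal D$ and times $t_1,\dots,t_n\ge0$ with positive sum $T,$ the duration of $w.$ Its matrix and its exponents are
$$
M_w=e^{t_nDF(p_n)}\cdots e^{t_1DF(p_1)},\qquad\lambda_i(w)=\frac1T\ln|\mu_i(M_w)|,\quad 1\le i\le m.
$$

\begin{definition}
Let $a_i=\inf_w\lambda_i(w)$ and $b_i=\sup_w\lambda_i(w).$ The spectrum of $F$ is
$$
\Sigma(F)=[a_1,b_1]\cup\dots\cup[a_m,b_m].
$$
\end{definition}

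Both $a_i$ and $b_i$ lie in $[-L,L]$ and are non-increasing in $i.$ Replacing $F$ by $F-\lambda I$ subtracts $\lambda$ from all of them.

Any two itineraries $w_0,$ $w_1$ are joined by a continuous path $w_s,$ $0\le s\le1.$ To obtain it, write one after the other, and multiply the times of $w_0$ by $1-s$ and those of $w_1$ by $s.$ Hence the range of each $\lambda_i$ is an interval.

By a \emph{family} we mean itineraries $w_s,$ $0\le s\le1,$ with fixed points, fixed duration, and times that are affine in $s.$ We then write $M_s=M_{w_s};$ this is an entire function of $s.$ Two given itineraries can be joined by a family after an arbitrarily small change of their exponents. Indeed, one can make both durations rational and then repeat each itinerary until the durations agree.

Let $\mathcal J$ be the closed convex hull of $\{DF(p):p\in\mathcal D\},$ and let $\mathcal M$ be the set of measurable functions $J:\R\to\mathcal J.$ In the weak$^*$ topology of $L^\infty,$ the set $\mathcal M$ is compact and metrizable, and the transition matrix $\Phi_J(t,s)$ of
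\begin{equation}\label{lin}
z'=J(t)z
\end{equation}
depends continuously on $J$ \cite{CK00}. Step functions with values $DF(p)$ are dense in $\mathcal M,$ because a convex combination is a weak$^*$ limit of fast switchings. Thus each $\Phi_J(T,0)$ is a limit of matrices of itineraries of duration $T,$ and
\begin{equation}\label{eig}
e^{a_iT}\le|\mu_i(\Phi_J(T,0))|\le e^{b_iT},\qquad J\in\mathcal M,\ T>0.
\end{equation}

For continuous functions $x$ and $y$ there is $J\in\mathcal M$ with
\begin{equation}\label{mv}
F(y(t))-F(x(t))=J(t)(y(t)-x(t))\quad\text{for almost all }t.
\end{equation}
To see this, mollify $F.$ The Jacobian matrices of the mollified field belong to $\mathcal J,$ and so do their averages over the segment from $x(t)$ to $y(t).$ A weak$^*$ limit point of these averages satisfies (\ref{mv}).

The next lemma shows that $\Sigma(F),$ which is a Floquet spectrum in the terminology of \cite{CK00}, controls all the equations (\ref{lin}). The implication (i)$\Rightarrow$(ii) adapts to continuous time a theorem of Kassel and Potrie \cite{KP22} on locally constant cocycles, and the reduction to the completely reducible case is taken from there. The implication (ii)$\Rightarrow$(iii) is Mukhamadiev's compactness argument \cite{Muk72}. The last assertion is a form of the Berger--Wang formula \cite{BW92}.

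\begin{lemma}\label{linear}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $0\notin\Sigma(F).$
\item[(ii)] For no $J\in\mathcal M$ does (\ref{lin}) have a non-zero bounded solution.
\item[(iii)] There is $C_0>0$ such that $\|z\|_\infty\le C_0\|z'-Jz\|_\infty$ for all $J\in\mathcal M$ and all bounded locally absolutely continuous $z:\R\to\R^m.$
\end{itemize}
Moreover, for every $\beta>b_1$ there is $K$ such that $\|\Phi_J(t,s)\|\le Ke^{\beta(t-s)}$ for all $J\in\mathcal M$ and $t\ge s.$
\end{lemma}

\noindent\textbf{Proof.} Choose a basis in which the matrices of $\mathcal J$ are block upper triangular and each diagonal block acts irreducibly. Deleting the off-diagonal blocks gives a \emph{reduced system}. Its transition matrices are the block diagonal parts of the original ones, so they satisfy (\ref{eig}). Let $\mathcal S$ be the semigroup of these matrices over all intervals $[0,T],$ $T>0.$

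A subspace is invariant under $\mathcal S$ exactly when it is invariant under the reduced coefficient matrices. Hence $\mathcal S,$ and the group that it generates, act completely reducibly. By Theorem \ref{Chev}, the same is true on each exterior power $\wedge^j\R^m.$

Let $\mathcal A_j$ be the algebra spanned by $\wedge^j\mathcal S.$ The elements $X\in\mathcal A_j$ with $\operatorname{tr}(XY)=0$ for all $Y\in\mathcal A_j$ form an ideal of nilpotent matrices. Such an ideal annihilates every irreducible module, so it is zero. Choose finitely many $B_l\in\mathcal S$ whose exterior powers span $\mathcal A_j$ for every $j.$ Then $X\mapsto\max_l|\operatorname{tr}(X\wedge^jB_l)|$ is a norm on $\mathcal A_j,$ and therefore
\begin{equation}\label{trace}
\|\wedge^jM\|\le C\max_l\varrho\big(\wedge^j(MB_l)\big),\qquad M\in\mathcal S,\ 0\le j\le m.
\end{equation}
Here and below, $C$ denotes constants that do not depend on $M.$

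Let $M$ correspond to an interval of length $T.$ For $j=1,$ (\ref{trace}) and (\ref{eig}) give $\|M\|\le Ce^{b_1T}.$ Variation of constants, applied block by block, restores the deleted blocks at the cost of a factor polynomial in $T.$ This proves the last assertion.

Assume (i), and let $k$ be the number of positive $a_i.$ There is $\delta>0$ with $a_k\ge\delta$ and $b_{k+1}\le-\delta,$ where statements about the indices $0$ and $m+1$ are omitted. Since $\varrho(\wedge^jM)=|\mu_1(M)\cdots\mu_j(M)|,$ it follows from (\ref{eig}) that
$$
\varrho\big(\wedge^{k\pm1}(MB_l)\big)\le e^{-\delta T}\varrho\big(\wedge^k(MB_l)\big)\le Ce^{-\delta T}\|\wedge^kM\|.
$$
Together with (\ref{trace}) and $\|\wedge^jM\|=\sigma_1(M)\cdots\sigma_j(M),$ this gives
\begin{equation}\label{gap}
\sigma_k(M)\ge C^{-1}e^{\delta T},\qquad\sigma_{k+1}(M)\le Ce^{-\delta T}.
\end{equation}

If $k=0$ or $k=m,$ then (\ref{gap}) excludes non-zero bounded solutions of the reduced system. Otherwise, apply Theorem \ref{BG} to the reduced time-one matrices over the unit shift on $\mathcal M.$ The angle between $E^+$ and $E^-$ is bounded below by compactness. So, up to a fixed factor, the singular values of an iterate are those of its restrictions to $E^+$ and $E^-.$ For long iterates the $k$ largest belong to $E^+.$ By (\ref{gap}), $E^+$ is exponentially expanded and $E^-$ is exponentially contracted. Again the reduced system has no non-zero bounded solution.

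If (\ref{lin}) had a non-zero bounded solution, then its last non-zero block component would be a bounded solution of the reduced system. Thus (ii) holds.

Assume that (iii) fails. Then there are $J_n$ and $z_n$ with $\|z_n\|_\infty=1$ and $\|z_n'-J_nz_n\|_\infty\to0.$ After translations we have $\|z_n(0)\|\ge1/2.$ Along a subsequence, $J_n\to J$ in $\mathcal M$ and $z_n\to z$ locally uniformly. The limit is a non-zero bounded solution of (\ref{lin}), so (ii) fails.

Finally, assume (iii). Let $\lambda$ be an exponent of an itinerary, and let $J$ be the periodic step function defined by that itinerary. By Floquet theory, $z'=(J-\lambda I)z$ has a non-zero bounded solution. Hence $|\lambda|\ge1/C_0.$ The range of each $\lambda_i$ is an interval, so (i) follows. $\square$

\section{Unpredictable Solutions of Non-linear Systems}\label{sec4}

We now turn to the system
\begin{equation}\label{main}
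x'=F(x)+g(t),
\end{equation}
where $g\in\mathcal B,$ under two assumptions:
\begin{itemize}
\item[(A1)] $F:\R^m\to\R^m$ is Lipschitz;
\item[(A2)] $0\notin\Sigma(F).$
\end{itemize}
The first half of the main result is the following.

\begin{theorem}\label{suff}
Let (A1) and (A2) hold. Then (\ref{main}) has a unique bounded solution $\phi$ for every $g\in\mathcal B,$ and the shift flows on $H(g)$ and $H(\phi)$ are conjugate by a homeomorphism that takes $g$ to $\phi.$ The solution $\phi$ is unpredictable if and only if $g$ is, with the same sequences $\{t_n\}$ and $\{\tau_n\}.$ If $b_1<0,$ then $\phi$ is globally uniformly exponentially stable, with any rate less than $-b_1.$
\end{theorem}

\noindent\textbf{Proof.} Fix $J_0\in\mathcal J.$ For $0\le\theta\le1$ and bounded $x$ with a bounded continuous derivative, put
$$
N_\theta x=x'-(1-\theta)J_0x-\theta F(x).
$$
By (\ref{mv}), the convexity of $\mathcal J$ and Lemma \ref{linear},
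\begin{equation}\label{apriori}
\|x-y\|_\infty\le C_0\|N_\theta x-N_\theta y\|_\infty.
\end{equation}
In particular, a bounded solution is unique.

By statement (ii) of the lemma, $J_0$ has no eigenvalue on the imaginary axis. Hence $N_0$ maps onto the space of bounded continuous functions. Suppose that $N_\theta$ does so too. The equation $N_{\theta'}x=g$ is equivalent to
$$
x=N_\theta^{-1}\big(g+(\theta'-\theta)(F(x)-J_0x)\big).
$$
By (\ref{apriori}), the right-hand side is a contraction when $2LC_0|\theta'-\theta|<1.$ After finitely many steps we find that $N_1$ is onto, which gives existence.

For $h\in H(g),$ let $\Gamma(h)$ be the bounded solution with forcing $h.$ Uniqueness gives $\Gamma(h_t)=\Gamma(h)_t.$ Taking $y=0$ in (\ref{apriori}), we see that the functions $\Gamma(h)$ and their derivatives are uniformly bounded. If $h_n\to h,$ then every limit point of $\Gamma(h_n)$ is a bounded solution with forcing $h,$ and so equals $\Gamma(h).$ Thus $\Gamma$ is continuous. This step is Shcherbakov's comparison principle \cite{Shch69}.

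The map $\Gamma$ is also injective, since $h=\Gamma(h)'-F(\Gamma(h)).$ It is therefore a homeomorphism of the compact set $H(g)$ onto $H(\phi).$ Both $\Gamma$ and $\Gamma^{-1}$ are uniformly continuous, so both requirements of Definition \ref{unp} pass from $g$ to $\phi$ and back, with the same sequences.

The difference of any two solutions satisfies (\ref{lin}) for some $J\in\mathcal M.$ The stability statement now follows from the last assertion of Lemma \ref{linear}. $\square$

\medskip

The earlier conditions for (\ref{quasi}) imply (A2). Under the hypotheses of \cite{AF17}, Gronwall's inequality gives $b_1\le KL_f-\omega<0.$ If $A$ has an exponential dichotomy with constants $K,$ $\omega$ and $2KL_f<\omega,$ which is the type of condition used in \cite{AFTZ19,FF22}, then the Green function gives statement (ii) of Lemma \ref{linear}.

That statement also holds when some symmetric matrix $Q,$ definite or not, satisfies $QJ+J^TQ\le-I$ on $\mathcal J.$ Indeed, a bounded solution of (\ref{lin}) is then square integrable and Lipschitz, so it tends to zero at $\pm\infty.$ Since $\langle Qz,z\rangle'\le-\|z\|^2,$ it vanishes.

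\section{Necessity of the Spectral Condition}\label{sec5}

In this section only (A1) is assumed. It is convenient to include a real parameter and to consider
\begin{equation}\label{par}
x'=F(x)-\lambda x+g(t).
\end{equation}
Theorem \ref{suff} applies to (\ref{par}) for every $\lambda\notin\Sigma(F).$ The second half of the main result concerns the other values.

\begin{theorem}\label{nec}
Let (A1) hold.
\begin{itemize}
\item[(i)] If $\lambda\in\Sigma(F)$ is none of the numbers $a_i,$ $b_i,$ then there is an unpredictable $g$ for which (\ref{par}) has an unpredictable solution and a second bounded solution.
\item[(ii)] There is a countable set $\mathcal E,$ disjoint from $(a_1,b_1),$ with the following property. For every $\lambda\in\Sigma(F)\setminus\mathcal E$ there is an unpredictable $g$ for which (\ref{par}) has two distinct unpredictable solutions.
\end{itemize}
\end{theorem}

The proof chooses a solution $x$ first and defines the forcing from it. The solution runs through loops that imitate itineraries, and a short detour in each loop records a symbol of a sequence from $\Omega.$ Three lemmas carry this out.

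\begin{lemma}\label{loops}
Let a family $w_s$ and a number $\eta>0$ be given. There are $T'>\Delta>0,$ $r>0$ and smooth curves $\gamma_{s,i}:[0,T']\to\R^m,$ where $s\in[0,1]$ and $i\in\{0,1\},$ with the following properties.
\begin{itemize}
\item[(a)] Each curve equals $p_1$ near $0$ and near $T',$ and depends continuously on $s$ in the $C^2$ norm.
\item[(b)] On $[0,\Delta]$ we have $\gamma_{s,i}=\beta_i,$ where $\beta_0\ne\beta_1$ do not depend on $s.$
\item[(c)] The time-$T'$ map $P_{s,i}$ of $z'=F(\gamma_{s,i}(t)+z)-F(\gamma_{s,i}(t))$ satisfies
\begin{equation}\label{near}
\|P_{s,i}(z)-M_sz\|\le\eta\|z\|,\qquad\|z\|\le r.
\end{equation}
It is joined to $M_s$ by a continuous path of homeomorphisms of $\R^m$ that also satisfy (\ref{near}).
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} Let $\beta_0\equiv p_1,$ and let $\beta_1$ be a non-constant loop at $p_1.$ The curve $\gamma_{s,i}$ first follows $\beta_i.$ It then rests at $p_1$ for the time $t_1(s),$ moves to $p_2,$ rests there for the time $t_2(s),$ and so on, and finally returns to $p_1.$ Each of the $n+1$ moving phases lasts $\Delta$ and follows a fixed smooth curve that is constant near its ends. With $T'=T+(n+1)\Delta,$ properties (a) and (b) hold.

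A moving phase changes $z$ by at most $(e^{L\Delta}-1)\|z\|.$ During a rest at $p_j$ the right-hand side is $DF(p_j)z+o(\|z\|).$ By Gronwall's inequality, the corresponding map is $e^{t_j(s)DF(p_j)}z+o(\|z\|),$ uniformly in $s.$ Hence (\ref{near}) holds if first $\Delta$ and then $r$ are chosen small.

For the path, multiply the right-hand side by $1-\theta$ in the moving phases, and replace it by
$$
(1-\theta)\big(F(p_j+z)-F(p_j)\big)+\theta DF(p_j)z
$$
during the rests. The same estimates hold for $0\le\theta\le1,$ and $\theta=1$ gives $M_s.$ $\square$

\begin{lemma}\label{forcing}
Let $\xi\in\Omega$ and $s_n\in[0,1],$ $n\in\Z.$ Let $\{z_n\}$ be a bounded sequence with $z_0\ne0$ and $z_{n+1}=P_{s_n,\xi_n}(z_n).$ Put
$$
x(t)=\gamma_{s_n,\xi_n}(t-nT')\quad\text{for }nT'\le t\le(n+1)T',\qquad g=x'-F(x),
$$
and let $y$ be the solution of (\ref{main}) with $y(0)=x(0)+z_0.$ Then $x$ and $y$ are distinct bounded solutions of (\ref{main}). If $\{(s_n,\xi_n)\}$ is recurrent, then $g$ and $x$ are unpredictable. If $\{(s_n,\xi_n,z_n)\}$ is recurrent, then so is $y.$
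\end{lemma}

\noindent\textbf{Proof.} The functions $x,$ $x',$ $x''$ are bounded, so $g\in\mathcal B.$ Since $y(nT')-x(nT')=z_n$ and $F$ is Lipschitz, $y$ is bounded. Let $N_l\to\infty$ be the recurrence times, and put $t_l=N_lT'.$ By continuous dependence, $g_{t_l}\to g$ and $x_{t_l}\to x.$ In the last case, $y_{t_l}\to y$ as well.

The sequence $\xi$ is not eventually periodic, so there are integers $j_l\ge l$ with $\xi_{j_l+N_l}\ne\xi_{j_l}.$ Put $\tau_l=j_lT'.$ On $[0,\Delta],$
$$
g_{t_l+\tau_l}-g_{\tau_l}=\pm\big[(\beta_1'-F(\beta_1))-(\beta_0'-F(\beta_0))\big].
$$
The bracket is a fixed function. It is not identically zero, since otherwise $\beta_0$ and $\beta_1$ would solve the same initial value problem. Thus $g$ is unpredictable.

Let $u$ be $x$ or $y.$ Then $u'\in\mathcal B,$ so convergence in $H(u)$ implies locally uniform convergence of derivatives. The map $v\mapsto v'-F(v)$ is therefore continuous on the compact set $H(u),$ hence uniformly continuous. It takes $u_t$ to $g_t.$ Consequently $d(u_{t_l+\tau_l},u_{\tau_l})$ is bounded away from zero. $\square$

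\medskip

The third lemma produces a sequence $\{z_n\}$ that stays away from zero. It uses one index near the origin and another far from it, a device familiar from asymptotically linear problems \cite{AZ80}.

\begin{lemma}\label{annulus}
Suppose that in a family the matrices $M_0$ and $M_1$ are hyperbolic of indices $k_0<k_1,$ with unstable subspaces $E_0$ and $E_1.$ Suppose that there are a splitting $\R^m=U\oplus V$ with $\dim U=k_0,$ and norms $|\cdot|$ on $U$ and $V,$ such that the cone $\mathcal K=\{u+v\ne0:|v|\le|u|\}$ has the following properties.
\begin{itemize}
\item[(a)] $M_s\mathcal K\subset\operatorname{int}\mathcal K$ for all $s.$
\item[(b)] The non-zero vectors of $E_0,$ and those of some $k_0$-dimensional subspace $W\subset E_1,$ lie in $\operatorname{int}\mathcal K.$
\end{itemize}
Then (\ref{main}) has two distinct unpredictable solutions for some unpredictable $g.$ If $k_0=0,$ then $\mathcal K$ is empty, and (a) and (b) hold automatically.
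\end{lemma}

\noindent\textbf{Proof.} Let $\pi_i^-$ and $\pi_i^+$ be the stable and unstable projections of $M_i,$ $i=0,1.$ Choose $C\ge1$ that bounds $\|M_s\|$ and $\|\pi_i^\pm\|,$ and such that every finite sequence with $z_{n+1}=M_iz_n+e_n,$ $j\le n<l,$ satisfies
\begin{equation}\label{hyp}
\|\pi_i^-z_n\|\le C\big(\|\pi_i^-z_j\|+\max_\nu\|e_\nu\|\big),\qquad
\|\pi_i^+z_n\|\le C\big(\|\pi_i^+z_l\|+\max_\nu\|e_\nu\|\big)
\end{equation}
for $j\le n\le l.$ This is possible by summing geometric series.

By (b), there is $\kappa\in(0,1)$ such that every $z\ne0$ with $\|\pi_0^-z\|\le\kappa\|z\|$ lies in $\mathcal K.$ Choose $\eta\le\kappa/(4C)$ so small that $z\in\mathcal K$ and $\|\tilde z-M_sz\|\le\eta\|z\|$ imply $\tilde z\in\mathcal K.$ This is possible by (a) and compactness. Apply Lemma \ref{loops}, and put
$$
C_1=18C^2,\qquad c=\frac{\kappa}{2C^2},\qquad\rho=\frac r{2C_1}.
$$
Take continuous functions $s,\chi:\R^m\to[0,1]$ such that $s(z)=0$ for $\|z\|\le\rho,$ $s(z)=1$ for $\|z\|\ge2\rho,$ $\chi(z)=1$ for $\|z\|\le r/2,$ and $\chi(z)=0$ for $\|z\|\ge r.$ Define
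$$
Q_i(z)=M_{s(z)}z+\chi(z)\big(P_{s(z),i}(z)-M_{s(z)}z\big).
$$
Then $\|Q_i(z)-M_{s(z)}z\|\le\eta\|z\|$ for all $z,$ so $Q_i\mathcal K\subset\mathcal K.$ Fix $\xi\in\Omega$ and $N\ge1,$ and consider the sequences $z_{n+1}=Q_{\xi_n}(z_n),$ $0\le n<N.$ Let $\pi_U$ be the projection onto $U$ along $V.$

\emph{Upper bound.} Suppose that $z_0\in E_1$ and $\|z_N\|\le\rho,$ and let $Z=\max_n\|z_n\|.$ We have $\|z_{n+1}-M_1z_n\|\le\eta Z+4C\rho.$ By (\ref{hyp}),
$$
Z\le C^2\rho+2C(\eta Z+4C\rho)\le9C^2\rho+Z/2.
$$
Hence $Z\le C_1\rho.$

\emph{Lower bound.} Suppose that $\pi_Uz_N=0$ and $\|z_N\|=\rho.$ Then $z_N\notin\mathcal K,$ so no $z_n$ lies in $\mathcal K.$ Assume that $\|z_j\|<c\rho$ for some $j,$ and let $l$ be the first index after $j$ with $\|z_l\|\ge\rho.$ For $j\le n<l$ we have $s(z_n)=0.$ By (\ref{hyp}),
$$
\|\pi_0^-z_l\|\le C(Cc\rho+\eta\rho)\le\kappa\rho\le\kappa\|z_l\|.
$$
Thus $z_l\in\mathcal K,$ a contradiction. Hence $\|z_n\|\ge c\rho$ for all $n.$

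\emph{A sequence to which both bounds apply.} Take $e\in E_1\setminus W,$ and choose $R>0$ with $\operatorname{dist}(Re,W)>C_1\rho.$ By (b), there is $R'>0$ such that $a+te\in\mathcal K$ whenever $a\in W,$ $\|a\|=R'$ and $0\le t\le R.$ On the cylinder $D=\{(a,t):a\in W,\ \|a\|\le R',\ 0\le t\le R\},$ define
$$
\Psi(a,t)=\big(\pi_Uz_N,\ \|z_N\|-\rho\big)\in U\times\R,\qquad\text{where }z_0=a+te.
$$
On the boundary of $D$ the following holds.
\begin{itemize}
\item If $\|a\|=R',$ or if $t=0$ and $a\ne0,$ then $z_N\in\mathcal K,$ so the first component is not zero.
\item At $(0,0)$ the second component is negative.
\item If $t=R,$ then $\|z_0\|>C_1\rho,$ so the second component is positive by the upper bound.
\end{itemize}
We may therefore deform the second component linearly to $t-R/2$ without creating a zero on $\partial D.$ Next, for $0\le\theta\le1,$ replace $z_0$ by $a+(1-\theta)te$ and $Q_i(z)$ by
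$$
M_{\theta+(1-\theta)s(z)}z+(1-\theta)\big(Q_i(z)-M_{s(z)}z\big).
$$
These maps preserve $\mathcal K,$ so again no zero appears on $\partial D.$ At $\theta=1$ we obtain $(\pi_UM_1^Na,\ t-R/2).$ This affine map is invertible, because $M_1^N(W\setminus\{0\})\subset\mathcal K,$ and it vanishes at an interior point of $D.$ The Brouwer degree of $\Psi$ is thus $\pm1,$ and $\Psi$ has a zero.

We have found sequences of every length in the annulus $c\rho\le\|z\|\le C_1\rho=r/2,$ where $Q_i(z)=P_{s(z),i}(z).$ Shift them to their midpoints and pass to a limit. This shows that there are two-sided sequences $\{(\xi_n,z_n)\}$ with $\xi\in\Omega,$ with $z_n$ in the annulus, and with $z_{n+1}=P_{s(z_n),\xi_n}(z_n).$ They form a compact shift-invariant set, which contains a minimal set and hence a recurrent element. Lemma \ref{forcing} with $s_n=s(z_n)$ completes the proof. $\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{nec}.} (i) Replacing $F$ by $F-\lambda I,$ we may assume that $\lambda=0.$ Let $k_0$ be the number of positive $a_i,$ and let $k_1$ be the number of positive $b_i.$ The hypothesis gives $k_0<k_1,$ $a_{k_0+1}<0$ and $b_{k_1}>0.$

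An itinerary with $\lambda_{k_0+1}<0$ has a hyperbolic matrix of index $k_0,$ since its first $k_0$ exponents are positive. An itinerary with $\lambda_{k_1}>0$ has a hyperbolic matrix of index $k_1,$ since $b_i<0$ for $i>k_1.$ So there is a family in which $M_0$ and $M_1$ are hyperbolic of indices $k_0$ and $k_1.$

By hyperbolicity, there is $\eta>0$ such that, for $i=0$ and for $i=1,$ every bounded two-sided sequence with $\|z_{n+1}-M_iz_n\|\le\eta\|z_n\|$ is zero. Apply Lemma \ref{loops}, and consider the homeomorphisms
$$
\Pi_s(\xi,z)=\big(\vartheta\xi,P_{s,\xi_0}(z)\big)
$$
of $\Omega\times\R^m.$ Put $\mathcal N=\Omega\times\{\|z\|\le r\}.$ If some $\Pi_s$ has a full orbit in $\mathcal N$ with $z\ne0,$ then Lemma \ref{forcing} with $s_n\equiv s$ gives the assertion.

Suppose that there is no such orbit. Then $\mathcal N$ isolates $\Omega\times\{0\}$ for every $\Pi_s.$ By Lemma \ref{loops}(c) and the choice of $\eta,$ it also does so along paths that join $\Pi_0$ to $\vartheta\times M_0$ and $\Pi_1$ to $\vartheta\times M_1.$ By Theorem \ref{Mro}, these two product maps have the same Conley index.

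An index pair for $\vartheta\times M_i$ is the product of $\Omega$ with the standard index pair of the hyperbolic fixed point of $M_i.$ The latter has the cohomology of a $k_i$-disc relative to its boundary. Since $\Omega$ is totally disconnected, the rational cohomology of the product pair is $H^0(\Omega)$ in degree $k_i$ and zero in all other degrees. The index map is $\pm\vartheta^*,$ which is an isomorphism. The index is therefore non-zero exactly in degree $k_i.$ This contradicts $k_0\ne k_1.$

(ii) First let $a_1<\lambda<b_1,$ and again reduce to $\lambda=0.$ There is a family with $\varrho(M_0)<1<\varrho(M_1).$ The entire function $\det(M_s\otimes M_s-I)$ is not zero at $s=0,$ so it has finitely many zeros in $[0,1].$ It vanishes whenever $M_s$ has an eigenvalue $\mu$ on the unit circle, because then $\mu\bar\mu=1.$ Hence $M_{s_1}$ is hyperbolic of positive index for some $s_1$ near $1.$ Lemma \ref{annulus} with $k_0=0$ applies to the family restricted to $[0,s_1].$

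For the remaining values, choose for each $i$ a sequence of families with $\lambda_i(w_0)\to a_i$ and $\lambda_i(w_1)\to b_i.$ Consider one of these families. Outside a finite subset of $[0,1],$ in which we include $0$ and $1,$ the eigenvalues of $M_s$ are given by analytic branches \cite[Chapter II, \S1]{Kato}. None of them vanishes, so on each complementary interval the exponents are given by real analytic functions $\ell_1,\dots,\ell_m.$ Call a number \emph{exceptional} if it is
\begin{itemize}
\item an exponent at a point of the finite subset,
\item a critical value of some $\ell_j,$ or
\item a value $\ell_j(s)=\ell_{j'}(s),$ where $\ell_j\not\equiv\ell_{j'}$ on that interval.
\end{itemize}
By analyticity, there are countably many exceptional numbers. Let $\mathcal E$ consist of the exceptional numbers of all the chosen families and of the numbers $a_i,$ $b_i,$ with the points of $(a_1,b_1)$ removed.

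Let $\lambda\in\Sigma(F)\setminus\mathcal E$ lie outside $(a_1,b_1).$ By the intermediate value theorem, $\lambda$ is an exponent of $w_{s_*}$ for one of the families and some $s_*.$ Since $\lambda$ is not exceptional, all branches with $\ell_j(s_*)=\lambda$ coincide and have a non-zero derivative at $s_*.$ Replace $F$ by $F-\lambda I.$ Then the eigenvalues of $M_{s_*}$ on the unit circle all move inside it on one side of $s_*,$ and all move outside it on the other side.

Let $U$ and $V$ be the spectral subspaces of $M_{s_*}$ for the eigenvalues of modulus $>1$ and $\le1,$ and put $k_0=\dim U.$ Choose norms and numbers $\alpha>\beta$ with $|M_{s_*}u|\ge\alpha|u|$ on $U$ and $|M_{s_*}v|\le\beta|v|$ on $V.$ Then $M_s\mathcal K\subset\operatorname{int}\mathcal K$ for $s=s_*,$ and hence for all $s$ near $s_*.$ For such $s,$ the spectral subspace of the $k_0$ eigenvalues of largest modulus is close to $U,$ so its non-zero vectors lie in $\operatorname{int}\mathcal K.$ Restrict the family to a short interval around $s_*,$ oriented so that the index increases. All hypotheses of Lemma \ref{annulus} are then satisfied. $\square$

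\medskip

The two theorems combine into the following criteria.

\begin{corollary}\label{crit}
Let (A1) hold.
\begin{itemize}
\item[(a)] Suppose that none of the numbers $a_i,$ $b_i$ is zero. Then (\ref{main}) has exactly one bounded solution for every unpredictable $g$ if and only if $0\notin\Sigma(F).$
\item[(b)] For every $F,$ the condition $0\notin\Sigma(F)$ is equivalent to the following one. There is $\epsilon>0$ such that $x'=G(x)+g(t)$ has at most one unpredictable solution whenever $g$ is unpredictable and $G-F$ has Lipschitz constant less than $\epsilon.$
\item[(c)] Let $F(x)=Ax+f(x),$ where the eigenvalues of $A$ have negative real parts and $f$ is bounded. If $b_1<0,$ then every unpredictable $g$ gives a unique unpredictable solution, which is uniformly exponentially stable. If $b_1>0,$ then some unpredictable $g$ gives two unpredictable solutions.
\end{itemize}
\end{corollary}

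\noindent\textbf{Proof.} Part (a) follows from Theorems \ref{suff} and \ref{nec}(i).

For (b), let $0\notin\Sigma(F)$ and take $\epsilon=1/C_0.$ By (\ref{mv}), the difference $z$ of two bounded solutions satisfies $\|z'-Jz\|_\infty\le\operatorname{Lip}(G-F)\|z\|_\infty$ for some $J\in\mathcal M.$ Lemma \ref{linear} gives $z=0.$

Conversely, let $0\in[a_i,b_i].$ If $a_i<b_i,$ apply Theorem \ref{nec}(ii) with an arbitrarily small $\lambda\in[a_i,b_i]\setminus\mathcal E.$ If $a_i=b_i=0,$ take $p\in\mathcal D$ and a smooth compactly supported function $\psi$ equal to $1$ near $p.$ Put $\tilde F(x)=F(x)+\delta\psi(x)(x-p),$ with $\delta>0$ small. For $\tilde F,$ the one-point itinerary at $p$ has $\lambda_i=\delta,$ while one at a point outside the support of $\psi$ has $\lambda_i=0.$ So $[0,\delta]\subset\Sigma(\tilde F),$ and the previous argument applies to $\tilde F.$

For (c), boundedness of $f$ implies that the average of $DF$ over the cube $[-R,R]^m$ tends to $A$ as $R\to\infty.$ Hence $A\in\mathcal J,$ and (\ref{eig}) gives $a_1<0.$ Now use Theorems \ref{suff} and \ref{nec}(ii). $\square$

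\medskip

The boundary case cannot be decided by the spectrum. Let $\sat x=\max\{-1,\min\{1,x\}\}.$ The scalar fields $F_1(x)=-x+\sin x$ and $F_2(x)=-2x+2\sat x$ both belong to the class in (c), and both have the spectrum $[-2,0].$

The field $F_1$ never gives two bounded solutions. Indeed, let $x<y$ be two of them. As $F_1$ is strictly decreasing, $z=y-x$ satisfies $z(t)\ge z(0)$ for $t\le0.$ Since $x$ is bounded, $z'$ is then at most a negative constant for $t\le0,$ so $z$ is unbounded.

The field $F_2$ vanishes on $[-1,1].$ Let $x(t)=\sum_n\xi_n\beta(t-n),$ where $\xi\in\Omega$ and $\beta\not\equiv0$ is smooth, supported in $(0,1)$ and bounded by $1/2.$ As in Lemma \ref{forcing}, $g=x'$ is unpredictable, and all the functions $x+c$ with $|c|\le1/2$ are unpredictable solutions.

\section{An Example}\label{sec6}

Consider the piecewise linear oscillator
\begin{equation}\label{osc}
\begin{array}{l}
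x_1'=-\lambda x_1+x_2+g_1(t),\\
x_2'=-x_1-\lambda x_2-3\sat x_1+g_2(t),
\end{array}
\end{equation}
with $\lambda>0.$ It has the form (\ref{quasi}) with $K=1,$ $\omega=\lambda$ and $L_f=3,$ so the condition of \cite{AF17} reads $\lambda>3.$ It also has the form (\ref{par}) with $F(x)=(x_2,-x_1-3\sat x_1).$ The convex hull of the Jacobian matrices of $F-\lambda I$ consists of
$$
J_q=\begin{pmatrix}-\lambda&1\\-q&-\lambda\end{pmatrix},\qquad1\le q\le4.
$$
Each of these has eigenvalues with real part $-\lambda,$ so eigenvalues alone reveal no threshold.

We compute $\Sigma(F)$ by the classical worst-case switching argument; compare \cite{AO95}. For $y=z_1,$ the equation $z'=J_{q(t)}z$ becomes
$$
y''+2\lambda y'+(\lambda^2+q(t))y=0.
$$
Start at $(y,y')=(0,1).$ Take $q=1$ until $y'=0,$ which happens after the time $\arctan(1/\lambda).$ Then take $q=4$ until $y=0,$ which takes the time $(\pi-\arctan(2/\lambda))/2.$ Direct integration shows that the end point is $(0,-\Lambda(\lambda)),$ where
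$$
\Lambda(\lambda)=\sqrt{\frac{4+\lambda^2}{1+\lambda^2}}\,
\exp\Big(-\lambda\arctan\frac1\lambda-\frac\lambda2\Big(\pi-\arctan\frac2\lambda\Big)\Big).
$$
We have $\Lambda(0+)=2.$ The bounds $\arctan3>1.24$ and $\arctan6<1.41$ give $\Lambda(1/3)<2e^{-0.7}<1.$ Hence $\Lambda(\lambda_*)=1$ for some $\lambda_*\in(0,1/3).$

Let $\lambda=\lambda_*.$ The matrix of the itinerary just described has the eigenvalue $-1,$ so $b_1\ge\lambda_*$ for the field $F.$ The two arcs and their reflections in the origin form a closed $C^1$ curve. It is transversal to all rays from the origin, because the angular velocity never vanishes. On this curve, any other value of $q\in[1,4]$ adds to the velocity a vector that is parallel to the $y'$-axis and does not point away from the line $y'=0.$ Such a vector does not point out of the enclosed region. The positively homogeneous function equal to $1$ on the curve is therefore non-increasing along all solutions, which gives $b_1\le\lambda_*.$

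The Jacobian matrices of $F$ have zero trace, and one-point itineraries have zero exponents. Consequently
$$
[a_1,b_1]=[0,\lambda_*],\qquad[a_2,b_2]=[-\lambda_*,0].
$$
For $\lambda>\lambda_*,$ every unpredictable $g$ gives (\ref{osc}) a unique unpredictable solution, which is exponentially stable with any rate less than $\lambda-\lambda_*.$ For $0<\lambda<\lambda_*,$ some unpredictable $g$ gives two unpredictable solutions.

Quadratic forms do not reach this threshold, as the argument of \cite{SN03} shows. Suppose that $QJ+J^TQ$ is negative definite for $J=J_1$ and $J=J_4.$ Then the same is true for $J=J_4+\gamma J_1^{-1}$ with any $\gamma>0,$ so $J_1J_4$ has no negative eigenvalue. But $J_1J_4$ has trace $2\lambda^2-5$ and determinant $(\lambda^2+1)(\lambda^2+4),$ so it has negative eigenvalues when $\lambda^2\le9/40.$ Thus Theorem \ref{suff} applies on the interval $\lambda_*<\lambda\le3/\sqrt{40},$ where Demidovich's criterion fails.

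A saddle is obtained by adjoining the equation $x_3'=x_3+\sin x_1+g_3(t)$ to (\ref{osc}). The Jacobian matrices are block triangular, and the three spectral intervals of the whole right-hand side are $\{1\},$ $[-\lambda,\lambda_*-\lambda]$ and $[-\lambda_*-\lambda,-\lambda].$ By Corollary \ref{crit}(a), for positive $\lambda\ne\lambda_*$ the bounded solution is unique for all unpredictable forcings exactly when $\lambda>\lambda_*.$

\section{Conclusions}\label{sec7}

The condition $KL_f<\omega$ has been replaced by $0\notin\Sigma(F).$ Under this condition the bounded solution carries a conjugate copy of the chaos of the forcing. The condition is necessary for uniqueness unless zero is one of the $2m$ endpoints, and it is necessary without exception for uniqueness that survives small Lipschitz perturbations. Within the class of systems considered in \cite{AF17}, the sign of the single number $b_1$ decides the question whenever $b_1\ne0.$

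Two points remain open. For the values $\lambda\in\mathcal E$ that are not endpoints, we have obtained a second bounded solution, but we have not shown that it can be chosen unpredictable. Also, the forcings constructed in Section \ref{sec5} may act on all coordinates. When the forcing is confined to a subspace, the spectral condition remains sufficient, but its necessity has not been established here.

\end{document}
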